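# The Semi-Classical Measure of the Lorentzian Spinfoam Vertex

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction: The Amplitude behind the Regge Phase
2. The Vertex Amplitude and its Critical Points
3. Deriving the Large Spin Expansion
4. The Semi-Classical 4-Simplex
5. What Remains to be Done?

# 1. Introduction: The Amplitude behind the Regge Phase

A spinfoam model encodes the dynamics of quantum geometry in its vertex amplitude. Its link with gravity comes from the large spin regime, where this amplitude oscillates with the Regge action. In three dimensions the rest of the formula is also known: the 6j-symbol has the amplitude $1/\sqrt{12\pi V}$, and its corrections can be extracted order by order. Livine's habilitation thesis [1] presents this as the toy model for four dimensions, where the central objects are the coherent intertwiners [2] and the EPRL vertex [3].

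Much has been learned about the Lorentzian EPRL vertex:

- **The Critical Points**: They were classified in [4], which identifies the phase with the Regge action. General graphs are treated in [5].
- **The Convergence**: The amplitude is finite on every 3-edge-connected graph [6].
- **The Hessian**: It is non-degenerate for all non-degenerate 4-simplices [7].
- **The Numerical Values**: The leading coefficient, its reality properties and the first correction have been evaluated for particular geometries [5, 8, 9].

To my knowledge, two problems have remained open:

- **The Contribution of Infinity**: The stationary phase theorem applies to compact domains, and $\mathrm{SL}(2,\mathbb C)$ is not compact. This gap is pointed out in [7].
- **The Measure Factor**: The coefficient of the Regge oscillation is known only through a $44\times44$ determinant, whose computation is described as "virtually impossible" in [10]. A geometric formula exists for the Euclidean Barrett-Crane model [11], but not for the EPRL model.

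I address both here. We will prove that the saddle point expansion holds to all orders, and compute its leading coefficient, with its phase, for all values of the Immirzi parameter $\gamma$. For a Lorentzian 4-simplex the result is formula (14). It involves elementary geometric quantities and five numbers $\nu_i\in[-1,1]$, which depend on the shape of the simplex and not on $\gamma$. The same numbers give the Gaussian suppression of mismatched shapes.

Several ideas come from earlier work. The splitting of coherent intertwiners into rotations and holomorphic shape variables is that of [12]. The description of shapes by area metrics and self-dual 2-forms follows [13]. Controlling a non-compact integral by a stability condition is in the spirit of [14].

Chapter 2 sets up the amplitude and states the expansion for a general graph, and chapter 3 proves it. Chapter 4 turns it into a geometric formula for the 4-simplex and solves a family of examples.

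# 2. The Vertex Amplitude and its Critical Points

## 2.1 The Starting Point: Coherent Boundary States

We take a 3-edge-connected graph without loops, with $N$ nodes and $E$ links. The link $(ab)$ carries a spin $\lambda j_{ab}>0$, with $\lambda\sum_b j_{ab}$ an integer at each node. Each half-link $ab$ carries a unit spinor $\xi_{ab}$, with normal $n_{ab}=\langle\xi_{ab},\vec\sigma\,\xi_{ab}\rangle$. We assume that the normals at each node close and are not all parallel:

$$\sum_b j_{ab}n_{ab}=0,\qquad I_a\equiv\sum_b j_{ab}\,(1-n_{ab}n_{ab}^T)>0 .$$

Let $\kappa=1+i\gamma$ and $J(z_0,z_1)=(-\bar z_1,\bar z_0)$. In the representation $(j,\gamma j)$, the coherent states are

$$f_\xi(z)=\sqrt{\tfrac{2j+1}{\pi}}\;\langle\xi,z\rangle^{2j}\,|z|^{-2j\bar\kappa-2},\qquad (gf)(z)=f(g^{-1}z).$$

Scalar products are computed with the measure $d^2w$ on $z=(1,w)$. The vertex amplitude, with spins $\lambda j_{ab}$ and $g_1=1$, is

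$$\mathcal A(\lambda)=\int\prod_{a=2}^N dg_a\prod_{(ab)}\big\langle g_af_{J\xi_{ab}},\,g_bf_{\xi_{ba}}\big\rangle . \tag{1}$$

For $g=\exp(X\cdot\vec\sigma/\sqrt2)$ with $X\in\mathbb C^3$, the Haar measure is normalized to $d^6X/32\pi^4$ at the identity. This is the normalization of [9].

## 2.2 Critical Points and their Vibrations

Define complex vectors by $B_{ab}\cdot\vec\sigma=j_{ab}\,g_a(n_{ab}\cdot\vec\sigma)g_a^{-1}$. A *critical point* is a solution of $B_{ab}=-B_{ba}$ on all links, counted up to the signs of the $g_a$. Equivalently,

$$g_b\xi_{ba}=\alpha\, g_aJ\xi_{ab},\qquad g_bJ\xi_{ba}=-\alpha^{-1}g_a\xi_{ab},\qquad \alpha=e^{-(r_{ab}+i\phi_{ab})/2}. \tag{2}$$

Here $r_{ab}$ is the boost angle between the two nodes. We call the critical point *rigid* if the only solutions $\omega_a\in\mathbb C^3$ of $(\omega_a-\omega_b)\times B_{ab}=0$ are the constant ones.

A *vibration* is a complex variation which preserves the gluing, the areas and the closure:

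$$\delta B_{ab}=-\delta B_{ba},\qquad B_{ab}\cdot\delta B_{ab}=0,\qquad \sum_b\delta B_{ab}=0 .$$

We take vibrations modulo the global rotations $\delta B=\omega\times B$. They form a space $\mathcal L$, of dimension $k=2E-3N$ at a rigid point. It carries the holomorphic volume form

$$\mathrm{vol}=\frac1{d^3\omega}\prod_{(ab)}d^3B_{ab}\,\delta(B_{ab}^2-j_{ab}^2)\prod_{a\ge2}\delta^3\Big(\sum_bB_{ab}\Big).$$

Seen from the node $a$, a vibration moves the normals by $\delta n_{ab}=\mathrm{Ad}(g_a)^{-1}\delta B_{ab}/j_{ab}$. This defines two Hermitian forms on $\mathcal L$:

$$G=\sum_a\min_{\omega\in\mathbb C^3}\sum_bj_{ab}\,|\delta n_{ab}-\omega\times n_{ab}|^2,\qquad \Omega=i\sum_{a,b}j_{ab}\;n_{ab}\cdot(\overline{\delta n_{ab}}\times\delta n_{ab}). \tag{3}$$

The minimum is reached at $\omega=I_a^{-1}\sum_bj_{ab}\,n_{ab}\times\delta n_{ab}$. These two forms are the metric and the symplectic form of the Kapovich-Millson space of shapes [15].

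At a rigid point $G$ is positive definite. We call $\nu_1,\dots,\nu_k$ the roots of $\det(\Omega-\nu G)=0$. They are real and independent of $\gamma$, and we will see that $|\nu_i|\le1$.

## 2.3 The Asymptotic Formula

We say that a non-empty set $S$ of at most $N/2$ nodes *can escape* if both of the following hold:

- at each node of $S$, the normals of the links leaving $S$ are all parallel;
- some signed sum $\sum\pm j_{ab}$ over the links leaving $S$ vanishes.

For generic spins, no set can escape. For the 4-simplex graph, no set can escape whatever the spins: some node would have three parallel normals, and hence four by closure.

**Result 1.** *Suppose that no set can escape and that all critical points are rigid. Then there are finitely many critical points $c$, and for every $L\ge1$,*

$$\mathcal A(\lambda)=\lambda^{-3(N-1)}\Big[\sum_ce^{i\lambda\sum j_{ab}(\gamma r_{ab}+\phi_{ab})}\Big(\mathcal N_c+\sum_{l=1}^{L-1}\frac{\mathcal N_{c,l}}{\lambda^l}\Big)+O(\lambda^{-L})\Big]$$

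*with constants $\mathcal N_{c,l}$. In any basis $e$ of $\mathcal L$, and with principal square roots, the leading coefficient is*

$$\mathcal N_c=\frac{4^E}{(16\pi)^{N-1}(1+\gamma^2)^{3(N-1)/2}}\;\frac{|\mathrm{vol}(e)|}{\sqrt{\det_eG\;\prod_a\det I_a}}\;\prod_{i=1}^k\frac1{\sqrt{1-i\gamma\nu_i}} . \tag{4}$$

# 3. Deriving the Large Spin Expansion

## 3.1 The Non-Compact Directions: Nothing Comes from Infinity

We need two bounds on each link. Let $g=g_a^{-1}g_b$, and let $d_{ab}$ be the distance between the points $o_a=g_a\mathrm{SU}(2)$ and $o_b=g_b\mathrm{SU}(2)$ of hyperbolic space. Taking the modulus inside the $z$-integral gives

$$\big|\langle f_{J\xi_{ab}},gf_{\xi_{ba}}\rangle\big|\le(2\lambda j+1)\,\rho^{2\lambda j}\,\frac{d_{ab}}{\sinh d_{ab}},\qquad \rho=\max_{|z|=1}\frac{|\langle J\xi_{ab},gz\rangle|\,|\langle\xi_{ba},z\rangle|}{|gz|}\le1 . \tag{5}$$

The second bound comes from the symmetry $\langle f_\xi,gf_\eta\rangle=\overline{\langle f_{J\xi},gf_{J\eta}\rangle}$. To prove it, note that $f_\xi\mapsto f_{J\xi}$ is anti-unitary on the spin $j$ subspace, commutes with $\mathrm{SU}(2)$ and reverses the weights. By the Cartan decomposition, it is enough to treat a boost along the third axis. Its matrix elements are diagonal and satisfy $\overline{d_m(r)}=d_m(-r)=d_{-m}(r)$, by unitarity and by a rotation through $\pi$. This proves the symmetry.

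Therefore (5) also holds with $\rho$ replaced by $\rho'$, defined by $\xi\to J\xi$ at both ends of the link.

We claim that there is an $\varepsilon>0$ such that, outside a compact set, some link always has $\min(\rho,\rho')\le1-\varepsilon$. Otherwise there is a sequence of configurations going to infinity with $\rho,\rho'\to1$ on all links. We reach a contradiction in four steps.

1. **Form clusters.** Pass to a subsequence on which each $g_a^{-1}g_b$ either converges or goes to infinity. This splits the nodes into at least two clusters. For $a,b$ in different clusters, we can also assume that $g_a^{-1}g_b/\|g_a^{-1}g_b\|$ converges to a matrix of rank one. Its image $\ell_{ab}\in\mathbb{CP}^1$ is the limiting direction of $o_b$ seen from $o_a$. Its kernel is $\ell_{ba}$.

2. **Find an extreme cluster.** We can assume that one pair $a,a'$ realizes the largest distance along the whole sequence. Let $b$ lie outside the cluster of $a$. If $\ell_{ab}\ne\ell_{aa'}$, the hyperbolic law of cosines gives $d_{ba'}\ge d_{ba}+d_{aa'}-O(1)$, which contradicts maximality. So the cluster of $a$ sees all other nodes in a single direction $\ell$, and the same is true of the cluster of $a'$. One of these two clusters, which we call $S$, has at most $N/2$ nodes.

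3. **Examine the links leaving $S$.** For such a link, $\rho\to1$ forces $\xi_{ba}\in\ell_{ba}$ or $J\xi_{ab}\in\ell_{ab}$. Similarly, $\rho'\to1$ forces $J\xi_{ba}\in\ell_{ba}$ or $\xi_{ab}\in\ell_{ab}$. The line $\ell_{ba}$ cannot contain both $\xi_{ba}$ and $J\xi_{ba}$, so $\ell_{ab}$ is an eigenline of $n_{ab}\cdot\vec\sigma$. The normals leaving $S$ at a given node are therefore parallel.

4. **Use the closure.** Work in the frame of one node of $S$. On the links inside $S$, the limit has $\rho=\rho'=1$, which means $B_{ab}=-B_{ba}$. Adding the closure conditions of all nodes of $S$ gives $\sum B_{ab}=0$ over the links leaving $S$. These matrices $B_{ab}\cdot\vec\sigma$ share the eigenline $\ell$, so $\sum\pm j_{ab}=0$.

Thus $S$ can escape, contrary to our assumption. The same proof works if the normals vary along the sequence and converge to the given ones. The claim is therefore uniform for nearby normals.

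Theorem 2 of [6] states that $\prod_{(ab)}(\cosh d_{ab})^{-1+1/2E}$ is integrable over the positions $o_2,\dots,o_N$ for every 3-edge-connected graph. This function dominates a constant multiple of $\prod d_{ab}/\sinh d_{ab}$. Hence **the integral outside a compact set is $O(\lambda^Ee^{-C\lambda})$ for some $C>0$.**

After inserting a smooth cut-off, we can apply the stationary phase theorems for complex phases [16, Theorems 7.7.1 and 7.7.5] to the integral over the $g_a$ and the link spinors $z$. Points where the integrand is exponentially small or non-stationary contribute $O(\lambda^{-\infty})$. Each non-degenerate critical point contributes a full series in $1/\lambda$, starting with its Gaussian integral. It remains to compute this Gaussian.

## 3.2 The Practical Calculation of the Gaussian Integral

We write $\{F\}\equiv\kappa F-\bar\kappa\bar F$, which is purely imaginary. Oscillatory Gaussians are defined as limits of convergent ones, so non-degenerate blocks of variables can be integrated successively. We will repeatedly use

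$$\int d^2w\;e^{-c|w|^2+\{bw^2/2\}}=\frac{\pi}{\sqrt{c^2+|\kappa b|^2}} . \tag{6}$$

**Step 1: Expand the action.** We vary $g_a\to g_a\exp(X_a\cdot\vec\sigma/\sqrt2)$ and set $m_{ab}=\langle J\xi_{ab},\vec\sigma\xi_{ab}\rangle/\sqrt2$. In the basis $(\xi_{ab},J\xi_{ab})$, the generator is

$$\begin{pmatrix}h&y\\x&-h\end{pmatrix},\qquad x=m_{ab}\cdot X_a,\quad y=\bar m_{ab}\cdot X_a,\quad h=n_{ab}\cdot X_a/\sqrt2 .$$

Primes will denote the same quantities on the half-link $ba$. We parametrize the link spinor as $z=g_b(\xi_{ba}+wJ\xi_{ba})$. By (2), this is also $g_a(\alpha J\xi_{ab}-\alpha^{-1}w\,\xi_{ab})$.

At the critical point the link has the prefactor $(2\lambda j+1)/\pi|\alpha|^2$. To second order, its exponent is $\lambda j$ times

$$i(\gamma r+\phi)-\{h+h'\}+\{\tfrac12x'y'-y'w\}-\bar\kappa|w-x'|^2-\{\tfrac12xy+\alpha^{-2}xw\}-\kappa|y+\alpha^{-2}w|^2 .$$

The linear terms cancel by closure when we sum over links.

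Conversely, every saddle is of this form. Maximal modulus forces the first equation of (2). A term $\beta\,g_aJ\xi_{ab}$ in the second equation would add $-\{\beta w/\alpha\}$ to the exponent, so stationarity forces $\beta=0$.

Rescaling the variables by $\lambda^{-1/2}$ gives the overall power $\lambda^{-3(N-1)}$. We now set $\lambda=1$ in the Gaussian.

**Step 2: Treat the two ends of a link alike.** Shifting $w'$ by $x$, one checks that

$$e^{-j\{\frac12xy+\alpha^{-2}xw\}-j\kappa|y+\alpha^{-2}w|^2}=\frac{j\bar\kappa}\pi\int d^2w'\;e^{j\{\frac12xy-yw'-\alpha^{-2}ww'\}-j\bar\kappa|w'-x|^2}. \tag{7}$$

We put $\zeta_{ba}=\sqrt j\,w$ and $\zeta_{ab}=\sqrt j\,w'$, so that $\zeta\in\mathbb C^{2E}$. The prefactor becomes $2\bar\kappa/\pi^2|\alpha|^2$ per link. Define

$$(UX)_{ab}=\sqrt{j_{ab}}\;m_{ab}\cdot X_a,\qquad (R\zeta)_{ab}=\alpha_{ab}^{-2}\zeta_{ba},\qquad M=U^\dagger U .$$

The matrix $R$ is symmetric. The imaginary part of $\bar mm^T$ is linear in $n$, so closure gives $M=\bigoplus_aI_a/2$, which is real. The quadratic action is now

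$$Q=\{\tfrac12X^TMX-X^TU^\dagger\zeta-\tfrac12\zeta^TR\zeta\}-\bar\kappa\,|\zeta-UX|^2 .$$

**Step 3: Integrate out the nodes.** We split $\zeta=Uv+p$ with $p\in\ker U^\dagger\simeq\mathbb C^k$, and set $X=v+Y$. The action decouples:

$$Q=\{\tfrac12Y^TMY\}-\bar\kappa\,Y^\dagger MY-\{\tfrac12\Phi\}-\bar\kappa|p|^2,\qquad \Phi(v,p)=v^TMv+\zeta^TR\zeta .$$

For a global Lorentz transformation $X$, equation (2) gives $x'=-\alpha^2y$, that is $RUX=-\bar UX$. Hence $\Phi(v+X,p)=\Phi(v,p)$. We can therefore trade the gauge condition $X_1=0$ for $v_1=0$, with unit Jacobian.

By (6), the $Y$-integral is $\pi^{3N}(2\bar\kappa)^{-3N/2}/\det M$. This determinant cancels the real Jacobian $\det M$ of the splitting of $\zeta$. We are left with $v\in\mathbb C^n$, where $n=3N-3$, and $p\in\mathbb C^k$.

**Step 4: Recognize the vibrations.** We read $w$ and $w'$ as the displacements of the two eigenlines of $B_{ab}\cdot\vec\sigma$. This gives

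$$\delta n_{ab}=\sqrt{2/j_{ab}}\;\big(\zeta_{ab}\,\bar m_{ab}+(R\zeta)_{ab}\,m_{ab}\big). \tag{8}$$

The gradient $C\equiv\frac12\partial_v\Phi=U^\dagger\zeta+U^TR\zeta$ has components $C_a=\sum_bj_{ab}\delta n_{ab}/\sqrt2$. It is the linearized closure, so $\mathcal L=\{C=0\}$.

On $\mathcal L$ we have $R\zeta=-\bar Uv+q$ with $U^Tq=0$, and this $q$ is the gradient $\frac12\partial_p\Phi$. Inserting (8) in (3), we find

$$G=2\big(|p|^2+|q|^2\big),\qquad \Omega=2\big(|p|^2-|q|^2\big)=2\sum_{a,b}(1-e^{2r_{ab}})\,|\zeta_{ab}|^2 . \tag{9}$$

In particular $|\nu_i|\le1$.

Rigidity says that $p=q=C=0$ implies $v=0$. Since the matrix of $\Phi$ is symmetric, this is the same as saying that $C$ maps onto $\mathbb C^n$. It follows that $\dim\mathcal L=k$.

**Step 5: Integrate out the rest.** Suppose first that the block $\Phi_{vv}$ is invertible. The $v$-integral is purely oscillatory and equals $\pi^n|\kappa|^{-n}|\det\Phi_{vv}|^{-1}$. It leaves the Schur complement $p^TTp$, where $T$ is symmetric and $q=Tp$ on $\mathcal L$.

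By the Takagi factorization, $T=\mathrm{diag}(t_i)$ with $t_i\ge0$ in a suitable orthonormal basis. Then $\nu_i=(1-t_i^2)/(1+t_i^2)$. By (6), the $p$-integral is $\pi^k\bar\kappa^{-k/2}\prod_i(\bar\kappa+\kappa t_i^2)^{-1/2}$.

On $\mathcal L$, the quotient volume $dv\,dp/dC$ equals $dp/\det\Phi_{vv}$, and $\bar\kappa|p|^2+\kappa|q|^2=(G-i\gamma\Omega)/2$. The result is therefore

$$\pi^{n+k}\,|\kappa|^{-n}\,\bar\kappa^{-k/2}\,2^{k/2}\;\Big|\frac{dv\,dp}{dC}(e)\Big|\;(\det\nolimits_eG)^{-1/2}\prod_i(1-i\gamma\nu_i)^{-1/2}. \tag{10}$$

This expression is finite and continuous on the set of forms $\Phi$ for which $C$ is onto. Those with invertible $\Phi_{vv}$ are dense in this set. So the Hessian is non-degenerate, and (10) holds, at every rigid critical point. Such points are isolated and lie in a compact set, so they are finite in number.

**Step 6: Collect the factors.** We compare the two volume forms on $\mathcal L$, in modulus:

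- Equation (8) gives $d^3B\,\delta(B^2-j^2)=|\alpha|^{-2}d\zeta_{ab}\,d\zeta_{ba}$.
- The splitting gives $d\zeta=(\det M)^{1/2}\,d^3v_1\,dv\,dp$, with $\det M=2^{-3N}\prod_a\det I_a$.
- The rotation vector $\omega$ and the closure vectors are $\sqrt2$ times $v_1$ and $C_a$, up to unimodular transformations.

Together these give

$$\Big|\frac{dv\,dp}{dC}\Big|=2^{3N}\prod_{(ab)}|\alpha|^2\;\prod_a(\det I_a)^{-1/2}\;|\mathrm{vol}| .$$

We multiply (10) by the link prefactors, by $\pi^{3N}(2\bar\kappa)^{-3N/2}$, by the Haar normalization $(32\pi^4)^{1-N}$, and by the $2^{N-1}$ choices of signs of the $g_a$. The factors $|\alpha|$ cancel. So does the power of $\bar\kappa$, since $E-3N/2-k/2=0$. What remains is (4), which completes the proof of Result 1.

# 4. The Semi-Classical 4-Simplex

## 4.1 From Vibrations to Volumes

We now take the consistently oriented boundary data of a non-degenerate Lorentzian 4-simplex with space-like tetrahedra. We use the following classification from [4]:

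- There are exactly two critical points, exchanged by $g_a\to(g_a^\dagger)^{-1}$.
- At either of them, $S_R=\sum j_{ab}r_{ab}$ is the Regge action, up to sign.
- The $B_{ab}$ are the self-dual parts of the triangle bivectors.

The last point means that, in a suitable frame and up to a global sign, $B_t=\int_t\Sigma$ for each triangle $t$, with $\Sigma^i=\frac12\epsilon^{ijk}dx^j\wedge dx^k\pm i\,dx^0\wedge dx^i$.

These critical points are rigid. The triangles $ab$, $bc$, $ca$ share an edge $l$. The map $u\mapsto\Sigma(l,u)$ has kernel $\mathbb Cl$ because $l$ is not null. So $B_{ab},B_{bc},B_{ca}$ are linearly independent, and this forces $\omega_a=\omega_b=\omega_c$.

Exchanging the two points conjugates the $B$'s, reverses $r$ and $\Omega$, and preserves $\phi$ and $G$. By (4), the two coefficients are complex conjugates.

We write $V$ for the 4-volume, $V_a$ for the volumes of the tetrahedra, and $\Delta=\det(\partial A_t^2/\partial l_e^2)$ for the Jacobian of squared areas with respect to squared lengths. We assume $\Delta\neq0$.

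Every variation of the closed $B$'s is a sum of three pieces: a strain of the simplex by a symmetric $4\times4$ matrix $s$, a term $\psi B$ with $\psi$ a traceless symmetric $3\times3$ matrix, and a rotation $\omega$. The areas are preserved when

$$\sum_e\frac{\partial A_t^2}{\partial l_e^2}\,\delta l_e^2=-2\,B_t\cdot\psi B_t . \tag{11}$$

This determines $s$ from $\psi$. So $\mathcal L$ is the five-dimensional space of self-dual Weyl tensors $\psi$, and (3) and (11) give $G$ and $\Omega$ as explicit $5\times5$ matrices. We choose for $e$ a real basis of the $\psi$'s, orthonormal for $\mathrm{tr}\,\psi^2$.

To compute $\mathrm{vol}(e)$ and $\det_e\Omega$, we need the determinants of two linear maps.

- The first sends $(s,\psi,\omega)$ to the 18 components $\delta\Sigma^i_{\mu\nu}$.
- The second sends $(s,\psi,\tilde\psi)$ to the variation $\delta H=\delta_s\langle\cdot,\cdot\rangle+2\psi_{ij}\Sigma^i\Sigma^j+2\tilde\psi_{ij}\bar\Sigma^i\bar\Sigma^j$ of the scalar product on bivectors. This is a symmetric $6\times6$ matrix, taken modulo $\epsilon_{\mu\nu\rho\sigma}$.

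Everything is holomorphic, so we can compute in Euclidean coordinates. With the norms given by sums of squared components, each map is a multiple of an isometry on each irreducible piece, and the images are orthogonal:

| piece | dimension | factor in $\delta\Sigma$ | factor in $\delta H$ |
|---|---|---|---|
| trace of $s$ | 1 | $\sqrt6$ | $\sqrt{24}$ |
| traceless $s$ | 9 | $\sqrt2$ | $\sqrt8$ |
| $\psi$ | 5 | $\sqrt2$ | $4$ |
| $\tilde\psi$ | 5 | – | $4$ |
| $\omega$ | 3 | $2$ | – |
| **determinant** | | $2^{10}\sqrt6$ | $2^{35}\sqrt3$ |

For instance, a diagonal $s$ multiplies $\Sigma_{\mu\nu}$ by $s_\mu+s_\nu$ and gives $\delta H_{\mu\nu,\mu\nu}=2(s_\mu+s_\nu)$.

Let $D$ be the determinant of the four edge vectors issued from one vertex, so $|D|=24V$. When these vectors are orthonormal, $ds=2^{-13}d^{10}l^2$, and the six triangles at that vertex have $B=\Sigma_{\mu\nu}/2$. In general $d^{10}l^2$ scales as $D^5$ and $d^{18}B$ as $D^9$. Thus $d^{18}B=\sqrt6\,2^{-21}D^4\,d^{10}l^2\,d\psi\,d\omega$, and

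$$|\mathrm{vol}(e)|=\sqrt6\;2^{-21}\,|D|^4/|\Delta| . \tag{12}$$

Next, we describe the shape of each tetrahedron by $Y=B_1\cdot B_2$ and $Y'=B_1\cdot B_3$. Their Poisson bracket is $W=B_1\cdot(B_2\times B_3)=\pm\frac92V_a^2$. The symplectic form $\sum_bj\,n\cdot(\delta n\times\delta'n)$ of the tetrahedron is therefore $\pm\,dY\wedge dY'/W$.

The sum of these five forms vanishes on $\mathcal L$, because the half-links $ab$ and $ba$ cancel. Hence $|\det_e\Omega|$ is the Liouville volume of the ten vectors $(e,\bar e)$. The shape variations of these vectors are given by $\delta H$, with $\tilde\psi=0$ for $e$ and $\psi=0$ for $\bar e$.

The ten squared areas and ten shape variables are linear coordinates on $H$ modulo $\epsilon$. For orthonormal edges, their Jacobian with respect to orthonormal coordinates is a product of four factors:

- $4^{-20}$, since triangles are halves of parallelograms;
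- $2^{-7}$, from the fourteen independent off-diagonal directions;
- $2^4$, from trading one scalar product for the fourth squared area in each tetrahedron containing the chosen vertex;
- $\sqrt3$, from the last tetrahedron, whose shape variables contain two differences of the entries $H_{12,34},H_{23,14},H_{31,24}$.

In general this Jacobian scales as $D^{20}$. The Jacobian from $(l^2,\psi,\tilde\psi)$ to areas and shapes is then $3\cdot2^{-21}D^{15}$. Fixing the areas divides it by $\Delta$, and we obtain

$$|\det\nolimits_e\Omega|=\frac{3\cdot2^{-21}\,|D|^{15}}{|\Delta|\,\prod_a\frac92V_a^2}. \tag{13}$$

Inserting (12), (13) and $\det G=\det\Omega/\prod_i\nu_i$ in (4) gives the main formula.

**Result 2.** *For a non-degenerate Lorentzian 4-simplex with space-like tetrahedra and $\Delta\ne0$,*

$$\boxed{\begin{aligned}\mathcal A(\lambda)&=\frac{2\mathcal N}{\lambda^{12}}\;e^{i\lambda\sum j_{ab}\phi_{ab}}\,\cos\Big(\lambda\gamma S_R+\frac12\sum_{i=1}^5\arctan\gamma\nu_i\Big)+O(\lambda^{-13}),\\[2mm] \mathcal N&=\frac{3\sqrt3}{2^{19}\pi^4(1+\gamma^2)^6}\;\frac{1}{V^{7/2}\sqrt{|\Delta|}}\;\prod_{a=1}^5\frac{V_a}{\sqrt{\det I_a}}\;\prod_{i=1}^5\Big(\frac{\nu_i^2}{1+\gamma^2\nu_i^2}\Big)^{1/4}.\end{aligned}} \tag{14}$$

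*Here $S_R$ and the $\nu_i$ are evaluated at the same critical point.*

Let me point out three consequences.

- **The Barrett-Crane Measure Reappears**: The combination $\prod_aV_a\,V^{-7/2}|\Delta|^{-1/2}$ is the one found in [11] for the Euclidean Barrett-Crane vertex. As $\gamma\to+\infty$, the $\nu_i$ drop out of $\mathcal N$ and the phase offset tends to $\pi/4$ times the signature of $\Omega$.
- **The Zeros of $\Delta$ are Harmless**: Formula (4) remains valid and finite there, and (14) extends by continuity.
- **Vector Geometries Have No Phase Offset**: At a rigid critical point lying in $\mathrm{SU}(2)$, all $r_{ab}$ vanish, so $\Omega=0$ by (9). Then $\mathcal N_c$ is positive, and its whole dependence on $\gamma$ is the factor $(1+\gamma^2)^{-6}$. This accounts for the reality property reported in [5, 8].

## 4.2 A Solvable Family: the Isosceles 4-Simplices

Take a regular base with vertices

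$$P_1=(1,1,1),\quad P_2=(1,-1,-1),\quad P_3=(-1,1,-1),\quad P_4=(-1,-1,1),$$

and an apex at the spatial origin at time $\tau=x/\sqrt3$, with $0<x<1$. The lateral triangles have $B_{ik}=\frac12[P_k\times P_i+i\tau(P_i-P_k)]$. The base triangles have $B_{ikl}=B_{ik}+B_{kl}+B_{li}$.

The boost angles have opposite signs on the two kinds of triangles. We choose the critical point with $r<0$ on the lateral ones.

Each tetrahedron has a three-fold axis. For the two tetrahedra sharing the face $123$, let $Y_1,Y_2,Y_3$ be the variations of the scalar products of $B_{123}$ with the faces adjacent along the edges $12$, $23$, $31$. Let $W$ be the triple product of these three faces. With $\eta=e^{2\pi i/3}$, put $Y_\pm=Y_1+\eta^{\pm1}Y_2+\eta^{\mp1}Y_3$. The symmetry and the symplectic form above give

$$G_a=\frac{|Y_+|^2+|Y_-|^2}{3\sqrt3\,|W|},\qquad \Omega_a=\pm\frac{|Y_+|^2-|Y_-|^2}{3\sqrt3\,W},$$

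with the same sign $\pm$ for both tetrahedra. The triple product is $W=2(1-x^2)$ for the lateral tetrahedron and $W=-32$ for the base.

The tetrahedral rotation group splits $\mathcal L$ into a triplet and two inequivalent singlets, which diagonalize both forms.

- **The Triplet**: Take $\delta B_{ik}=w_k-w_i$, with $w_1=-w_2=(0,1+i\tau,1-i\tau)$ and $w_4=-w_3=(0,1+i\tau,-1+i\tau)$. The base does not move. The four lateral tetrahedra contribute equally, with $|Y_\pm|\propto1\pm x$. By (9), $\Omega$ is positive on this mode, which fixes the sign in $\Omega_a$.
- **The Singlets**: Take $\delta B=\psi(B-\sigma_0\bar B)$, with $\psi=\mathrm{diag}(1,\eta,\eta^2)$ and $\sigma_0=(1-\tau^2-2x)/(1+\tau^2)$. Then $Y_-=0$. We find $|Y_1|=4x(3-x)(1+x)/(3+x^2)$ on the lateral tetrahedra and $|Y_1|=32x(3+x)/(3+x^2)$ on the base. The total lateral and base contributions to $G$ are in the ratio $(3-x)^2(1+x):(3+x)^2(1-x)$, and they enter $\Omega$ with opposite signs. The other singlet follows from $\eta\to\bar\eta$ and $x\to-x$, and has the same eigenvalue.

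We conclude that

$$\nu_1=\nu_2=\frac{x(3+x^2)}{9-5x^2},\qquad \nu_3=\nu_4=\nu_5=\frac{2x}{1+x^2}. \tag{15}$$

The other ingredients of (14) are elementary. With the lateral area $A=\sqrt{2-2\tau^2}$ and $c=2/(\sqrt3A)$, they are

$$V=\tfrac23\tau,\qquad V_{\rm base}=\tfrac83,\qquad V_{\rm lat}=\tfrac23\sqrt{1-x^2},\qquad |\Delta|=3(1+\tau^2)^2,$$

$$\det I_{\rm base}=(16/\sqrt3)^3,\qquad \det I_{\rm lat}=\tfrac{27}4A^3(1-c^2)(1+c)^4 .$$

This allows an independent test. The simplex with areas $5$ and $2$ studied in [8, 9] has $\tau=1/5$, so $\nu_1=13\sqrt3/175$ and $\nu_3=5\sqrt3/14$. The coefficient $\mathcal N$ is homogeneous of degree $-12$ in the areas, and we rescale the base area from $2\sqrt3$ to $5$. At $\gamma=0.1$, substituting in (14) gives:

| | formula (14) | published numerical value [9, eq. (1.2)] |
|---|---|---|
| amplitude $2\mathcal N$ | $3.549\times10^{-13}$ | $3.55\times10^{-13}$ |
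| phase offset | $0.1055$ | $0.106$ |

## 4.3 The Interplay between Vibrations and Shape Matching

The $\nu_i$ also control the amplitude near the critical boundary data. We replace each spinor by the normalization of $\xi_{ab}+u_{ab}J\xi_{ab}/\sqrt{\lambda j_{ab}}$, with $u$ in a bounded subset of $\ker U^\dagger$. These are the changes of the shapes at fixed areas.

The normalization of the spinors contributes $e^{-|u|^2}$. At each end of a link, and using (7) for the end $ab$, the exponent gains $2\bar u_{ab}(\zeta-UX)_{ab}$. The total source term is $2u^\dagger p$. In the basis of Step 5, completing the square gives the exponent

$$\sum_i\frac{2t_i\,\bar u_i^2}{\bar\kappa+\kappa t_i^2}.$$

When $\Phi_{vv}$ is singular, we take a convergent sequence of such bases.

The estimate of section 3.1 is uniform in $u$, so stationary phase with parameters applies [16, Theorem 7.7.12]. It replaces the action by its critical value, whose quadratic Taylor term is the one just computed. The cubic term is of order $\lambda^{-1/2}$.

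**Result 3.** *Under the assumptions of Result 1, for each critical point there are orthonormal coordinates $u_i$ in which the displacement replaces $\mathcal N_c$ by*

$$\mathcal N_c\,\exp\sum_{i=1}^k\Big(\frac{\sqrt{1-\nu_i^2}}{1-i\gamma\nu_i}\,\bar u_i^2-|u_i|^2\Big)+O(\lambda^{-1/2}). \tag{16}$$

Each critical point thus defines a squeezed state in the shapes. Its squeezing coefficients $\beta_i=\sqrt{1-\nu_i^2}/(1-i\gamma\nu_i)$ satisfy

$$1-|\beta_i|^2=\frac{(1+\gamma^2)\,\nu_i^2}{1+\gamma^2\nu_i^2}.$$

For a Lorentzian 4-simplex with $\Delta\neq0$, equation (13) shows that no $\nu_i$ vanishes, so all ten real shape directions are damped. The damping is weak when some $\nu_i$ is small, as for the nearly flat simplices $x\to0$ in (15). Gaussian weights for shape mismatch are postulated between simplices in effective spinfoams [17]. Formula (16) gives the weight that the EPRL vertex itself produces inside one simplex.

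# 5. What Remains to be Done?

We now have a proof of the large spin expansion of the Lorentzian vertex, and a geometric formula for its leading term. Three questions are left open.

- **The Higher Orders**: Result 1 proves that the coefficients $\mathcal N_{c,l}$ describe the true amplitude, but I have no geometric formula for them. For a simplex without symmetry, the $\nu_i$ themselves are given as the eigenvalues of an explicit $5\times5$ problem.
- **The Excluded Configurations**: Non-rigid critical points, and boundary data for which a set of nodes can escape, need a separate analysis. Neither occurs for the 4-simplices of Result 2.
- **Several Vertices**: The Gaussians (16) can be glued along tetrahedra. Combining this with the sums over spins is the natural next step towards the graviton propagator on refined triangulations, which [1] lists among the main challenges of the field.

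# References

[1] E. R. Livine, *The Spinfoam Framework for Quantum Gravity*, arXiv:1101.5061.

[2] E. R. Livine, S. Speziale, *A new spinfoam vertex for quantum gravity*, arXiv:0705.0674.

[3] J. Engle, E. R. Livine, R. Pereira, C. Rovelli, *LQG vertex with finite Immirzi parameter*, arXiv:0711.0146.

[4] J. W. Barrett, R. J. Dowdall, W. J. Fairbairn, F. Hellmann, R. Pereira, *Lorentzian spin foam amplitudes: graphical calculus and asymptotics*, arXiv:0907.2440.

[5] P. Donà, S. Speziale, *Asymptotics of lowest unitary SL(2,C) invariants on graphs*, arXiv:2007.09089.

[6] W. Kamiński, *All 3-edge-connected relativistic BC and EPRL spin-networks are integrable*, arXiv:1010.5384.

[7] W. Kamiński, H. Sahlmann, *The hessian in spin foam models*, arXiv:1906.05258.

[8] P. Donà, M. Fanizza, G. Sarno, S. Speziale, *Numerical study of the Lorentzian Engle-Pereira-Rovelli-Livine spin foam amplitude*, arXiv:1903.12624.

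[9] M. Han, Z. Huang, H. Liu, D. Qu, *Numerical computations of next-to-leading order corrections in spinfoam large-j asymptotics*, arXiv:2007.01998.

[10] W. Kamiński, Q. Pan, *Hessian in the spinfoam models with cosmological constant*, arXiv:2510.12755.

[11] W. Kamiński, S. Steinhaus, *The Barrett-Crane model: asymptotic measure factor*, arXiv:1310.2957.

[12] F. Conrady, L. Freidel, *Quantum geometry from phase space reduction*, arXiv:0902.0351; L. Freidel, K. Krasnov, E. R. Livine, *Holomorphic factorization for a quantum tetrahedron*, arXiv:0905.3627.

[13] J. N. Borissova, B. Dittrich, *Towards effective actions for the continuum limit of spin foams*, arXiv:2207.03307; B. Dittrich, J. Padua-Argüelles, *Twisted geometries are area-metric geometries*, arXiv:2302.11586.

[14] P. D. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021) 1.

[15] M. Kapovich, J. J. Millson, *The symplectic geometry of polygons in Euclidean space*, J. Diff. Geom. 44 (1996) 479.

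[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[17] S. K. Asante, B. Dittrich, H. M. Haggard, *Effective spin foam models for four-dimensional quantum gravity*, arXiv:2004.07013.
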